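\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}

\title{Fluctuations of the Bipartite Traveling Salesman Problem\\ by Collective Gradient Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $T_n$ be the least total squared length of a tour that alternates
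between two independent samples of $n$ uniform points in $[0,1]^d$.
We determine the order of its variance for every $d\ge2$:
\begin{align*}
    \Var(T_n)\to v_d\in(0,\infty)\ \ (d=2,3),\qquad
    \Var(T_n)\sim\frac{\log n}{\pi^2}\ \ (d=4),
\end{align*}
and $\Var(T_n)\asymp n^{1-4/d}$ for $d\ge5$. The best earlier bound for
$d\ge3$ was $O(n^{1-2/d})$ \cite{GT24,DMT26}. We also identify the limit
law for $d\le4$. It is an explicit series of centered chi-square variables
for $d=2,3$, and it is Gaussian for $d=4$. The main tool is a Poincar\'e
inequality for symmetric functions, whose Dirichlet form combines short
motions of single points with gradient flows of a whole sample.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The traveling salesman problem on random points is a basic example in
geometric probability \cite{BHH59,Ste97}. In its bipartite version the
points have two colors, and the tour must alternate between them. This
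describes, for instance, a vehicle of unit capacity that carries identical
items from suppliers to customers.

The leading order of the optimal cost is well understood in both versions.
For fluctuations they behave quite differently. A new point can be inserted
into an ordinary tour by a short detour, so the Efron--Stein inequality
bounds the variance effectively. In an alternating tour, a local surplus of
one color must be balanced elsewhere, and relocating one point forces
changes across the whole domain. The assignment problem has the same
feature, but there linear programming duality describes the changes. The
requirement of a single cycle makes the problem NP-hard, and no such
description is available.

We find the variance scale of the bipartite traveling salesman problem with
squared distances in all dimensions $d\ge2$, and its limit law in
dimensions two, three and four.

\subsection{Model and main result}

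Fix $d\ge2$ and write $Q=[0,1]^d$. For $n\ge3$, let $X_1,\ldots,X_n$ (the
red points) and $Y_1,\ldots,Y_n$ (the blue points) be independent and
uniform in $Q$. A \emph{tour} is a Hamiltonian cycle of the complete
bipartite graph on the two samples. Define
\begin{align*}
    T_n:=\min_{\text{tours }\mathcal C}\
    \sum_{(X_i,Y_j)\in\mathcal C}|X_i-Y_j|^2.
\end{align*}
The costs of two different tours differ by a nonzero polynomial, so the
optimal tour $\cT$ is almost surely unique. Constants $c,C>0$ depend only
on $d$, and on the exponent $q$ when one is present.

For $k\in\Z_{\ge0}^d$, let $e_k$ be the function
$\prod_{a=1}^d\cos(\pi k_ax_a)$, normalized in $L^2(Q)$. These functions
form an orthonormal basis of Neumann eigenfunctions, with
$-\Delta e_k=\lambda_ke_k$ and $\lambda_k=\pi^2|k|^2$. Put
$\cK:=\{k\in\Z_{\ge0}^d:0<|k|\le n^{1/d}\}$, and define
\begin{align*}
    a_k:=\frac1{\sqrt n}\sum_{i=1}^n\{e_k(X_i)-e_k(Y_i)\},
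    \qquad
    U_n:=\sum_{k\in\cK}\frac{a_k^2}{\lambda_k}.
\end{align*}
Thus $U_n$ is the electrostatic energy of the two samples, regarded as
opposite charges and cut off at the distance between neighboring points.

\begin{theorem}\label{thm:comparison}
For every $d\ge2$ and $n\ge3$,
\begin{align*}
    \Var(T_n-2U_n)\le C\kappa_n,
    \qquad
    \kappa_n:=
    \begin{cases}
        (\log n)^3/n,&d=2,\\
        n^{1-4/d},&d\ge3.
    \end{cases}
\end{align*}
\end{theorem}

For $d\le4$ this error is negligible compared with the variance of $U_n$.
For $d\ge5$ we complement it with a lower bound. The outcome is our main
result.

\begin{theorem}\label{thm:main}
The following statements hold, with limits taken as $n\to\infty$.
\begin{enumerate}
\item[(i)] If $d\in\{2,3\}$ and $(g_k)$ are independent standard Gaussian
variables, then
\begin{align*}
    T_n-\E T_n\Longrightarrow
    \frac4{\pi^2}\sum_{k\in\Z_{\ge0}^d\setminus\{0\}}\frac{g_k^2-1}{|k|^2},
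    \qquad
    \Var(T_n)\longrightarrow
    \frac{32}{\pi^4}\sum_{k\in\Z_{\ge0}^d\setminus\{0\}}\frac1{|k|^4}.
\end{align*}
\item[(ii)] If $d=4$, then
\begin{align*}
    \frac{T_n-\E T_n}{\sqrt{\log n}}\Longrightarrow
    \mathcal N\Bigl(0,\frac1{\pi^2}\Bigr),
    \qquad
    \frac{\Var(T_n)}{\log n}\longrightarrow\frac1{\pi^2}.
\end{align*}
\item[(iii)] If $d\ge5$, then for every $n\ge3$,
\begin{align*}
    c\,n^{1-4/d}\le\Var(T_n)\le C\,n^{1-4/d}.
\end{align*}
\end{enumerate}
\end{theorem}

The limit in (i) has a positive third moment, so it is not Gaussian. Our
argument uses that the cost is quadratic, and we make no claim about other
powers of the distance. We also do not identify the limit law for $d\ge5$,
where the bound of Theorem~\ref{thm:comparison} has the same order as the
whole variance.

\begin{conjecture}
For $d\ge5$, the variable $(T_n-\E T_n)/\sqrt{\Var(T_n)}$ is asymptotically
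standard Gaussian.
\end{conjecture}

\subsection{Related work}

For edge costs $|x-y|^p$, first-order asymptotics of the bipartite tour
were obtained by Barthe and Bordenave \cite{BB13} when $p<d/2$, and by
Goldman and Trevisan \cite{GT24} when $d\ge3$ and $1\le p<d$. In
particular, $\E T_n$ has order $n^{1-2/d}$ for $d\ge3$. Caracciolo,
Di~Gioacchino, Gherardi and Malatesta \cite{CDGM18} solved the
one-dimensional problem explicitly, including its variance. In the plane,
Capelli, Caracciolo, Di~Gioacchino and Malatesta \cite{CCDM18} obtained
$\E T_n\sim\pi^{-1}\log n$ by comparing the tour with two copies of an
optimal assignment. Such a comparison has an error bound of order
$\sqrt{\log n}$ for $d=2$ and $n^{1-2/d}$ for $d\ge3$. Both exceed the
fluctuations in Theorem~\ref{thm:main}, so limit laws for the assignment
problem do not transfer in this way.

Concentration was proved in \cite[Proposition~5.3]{GT24}, and for a larger
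range of $p$ by D'Achille, Mattesini and Trevisan \cite{DMT26}. Both papers
apply the Poincar\'e inequality of the product measure, which for $p=2$ and
$d\ge3$ gives
\begin{align}\label{eq:old}
    \Var(T_n)\le C\,\E|\nabla T_n|^2\le C\,n^{1-2/d}.
\end{align}
To our knowledge, neither the order of the variance nor a limit law was
known for any $d\ge2$.

More is known for optimal transport. The approximation of a quadratic
transport cost by an electrostatic energy was proposed by Caracciolo,
Lucibello, Parisi and Sicuro \cite{CLPS14}, and justified for the planar
mean by Ambrosio, Stra and Trevisan \cite{AST19}. For transport between a
sample and the uniform measure on the torus, Feng and Mordant \cite{FM26}
proved the analogues of parts (i) and (ii), and Feng \cite{Fen26a} found
the variance order and a central limit theorem for $d\ge5$. These proofs
use, respectively, quantitative linearization of the optimal map and the
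dual weights of the optimal cells. Two steps of our argument also occur in
\cite{FM26}: the derivative of the cost is tested against gradient fields,
and high frequencies are controlled by the Dirichlet energy.

For non-bipartite matching, Feng \cite{Fen26b} bounds the variance through
a Dirichlet form that adds nonlocal moves, chosen to suit the cost, to
local ones. Our form has the same two-part structure. The nonlocal moves
there relocate pairs of points, while ours deform a whole sample.

We need moment bounds for the edges of $\cT$ as an auxiliary input. For
optimal matchings on the torus, Goldman, Koch and Trevisan \cite{GKT26}
prove such bounds up to logarithmic factors. The appendices give a
self-contained proof of the version used here. It combines subtour patching
in the manner of Gilmore and Gomory \cite{GG64}, the harmonic approximation
scheme of Goldman, Huesmann and Otto \cite{GO20,GHO21}, and Iwaniec's use
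of the sharp maximal function \cite{Iwa83}.

\subsection{Proof strategy}\label{ssec:strategy}

Write $\ell:=n^{-1/d}$ for the typical spacing. Inequality \eqref{eq:old}
corresponds to letting every point diffuse across the cube. We would like
each point to travel only a distance $\ell$, which saves a factor $\ell^2$.
For a function $F$ of the two samples, we therefore set
\begin{align*}
    \cE_{\rm loc}(F):=b_n\,\E|\nabla F|^2,
    \qquad
    b_n:=
    \begin{cases}
        \ell^2(\log n)^2,&d=2,\\
        \ell^2,&d\ge3.
    \end{cases}
\end{align*}
Short motions hardly change the density of a sample on larger scales, so
this form alone cannot control the variance. To change the density in the
mode $e_k$, we move all red points together along the vector field
$\nabla e_k/\lambda_k$. The derivative of $F$ along this flow is
\begin{align*}
    \cA_k^XF:=\frac1{\lambda_k}\sum_{i=1}^n
    \nabla e_k(X_i)\cdot\nabla_{X_i}F.
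\end{align*}
Define $\cA_k^Y$ in the same way for the blue points, and let
\begin{align*}
    \cE_{\rm flow}(F):=\frac1n\sum_{k\in\cK}
    \E\bigl[(\cA_k^XF)^2+(\cA_k^YF)^2\bigr].
\end{align*}
We show that the two forms together control the variance of every function
that is symmetric in each sample.

It is essential that only gradient fields appear. We know little about the
individual edges of $\cT$, but their sum against a gradient field is almost
determined by the degree constraint. Indeed,
\begin{align*}
    \cA_k^XT_n
    =\frac2{\lambda_k}\sum_{(x,y)\in\cT}\nabla e_k(x)\cdot(x-y)
    \approx\frac2{\lambda_k}\sum_{(x,y)\in\cT}\{e_k(x)-e_k(y)\}
    =\frac{4\sqrt n\,a_k}{\lambda_k}.
\end{align*}
The last expression does not depend on which tour is optimal. It is also
the leading term of $\cA_k^X(2U_n)$. Hence the flows change $T_n-2U_n$ very
little, and we obtain
\begin{align*}
    \Var(T_n-2U_n)
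    &\overset{\text{Proposition~\ref{prop:poincare}}}{\le}
      C\cE_{\rm loc}(T_n-2U_n)+\cE_{\rm flow}(T_n-2U_n)\\
    &\overset{\text{Lemmas~\ref{lem:tour-flow} and~\ref{lem:energy-flow}}}{\le}
      C\kappa_n.
\end{align*}

The lower bound has a local origin. Two nearby red points can exchange
their places in the tour, and the optimizer takes the better of the two
options. Pulling such points apart therefore lowers the cost to first
order. This produces a correlation between $T_n$ and an explicit sum over
close pairs.

Section~\ref{sec:poincare} proves the Poincar\'e inequality, and
Section~\ref{sec:energy} proves Theorem~\ref{thm:comparison}.
Section~\ref{sec:limits} derives the limit laws and the lower bound.
Appendices~\ref{app:edges} and~\ref{app:matching} contain the edge
estimates.

\section{A Poincar\'e inequality for symmetric functions}\label{sec:poincare}

Write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(Q)$. We
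will use that $|e_k|^2\le2^d$ and $|\nabla e_k|^2\le2^d\lambda_k$
pointwise.

\begin{proposition}\label{prop:poincare}
Let $F:Q^n\times Q^n\to\R$ be Lipschitz, and invariant under permutations
of the red points and under permutations of the blue points. Then
\begin{align*}
    \Var(F)\le C\,\cE_{\rm loc}(F)+\cE_{\rm flow}(F).
\end{align*}
\end{proposition}

\begin{proof}
The samples $X$ and $Y$ are independent, so
$\Var(F)\le\E\Var(F\mid Y)+\E\Var(F\mid X)$. It is therefore enough to
show, for a symmetric Lipschitz function $F$ of $X_1,\ldots,X_n$ alone,
that
\begin{align}\label{eq:one-sample}
    \Var(F)\le Cb_n\E|\nabla F|^2+\frac1n\sum_{k\in\cK}\E(\cA_k^XF)^2.
\end{align}

Put $I:=\E|\nabla_{X_1}F|^2=n^{-1}\E|\nabla F|^2$. For $1\le m\le n$, let
$\cF_m:=\sigma(X_{m+1},\ldots,X_n)$. Let $h_m(x)$ be obtained from $F$ by
setting $X_m=x$ and integrating out $X_1,\ldots,X_{m-1}$. Thus $h_m$ is an
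$\cF_m$-measurable Lipschitz function on $Q$. Orthogonality of martingale
differences and Parseval's identity give
\begin{align}\label{eq:martingale}
    \Var(F)=\sum_{m=1}^n\sum_{k\ne0}\E\langle h_m,e_k\rangle^2.
\end{align}
Since $e_k$ satisfies the Neumann condition,
\begin{align}\label{eq:parts}
    \langle h_m,e_k\rangle=\frac1{\lambda_k}\int_Q\nabla h_m\cdot\nabla e_k.
\end{align}

\medskip
\noindent\emph{High frequencies.}
The fields $\nabla e_k/\sqrt{\lambda_k}$ are orthonormal. By
\eqref{eq:parts} and the inequalities of Bessel and Jensen,
$\sum_k\lambda_k\E\langle h_m,e_k\rangle^2\le\E\int_Q|\nabla h_m|^2\le I$.
Hence
\begin{align}\label{eq:high}
    \sum_{|k|>m^{1/d}}\E\langle h_m,e_k\rangle^2\le m^{-2/d}I.
\end{align}

\medskip
\noindent\emph{Low frequencies.}
Fix $k\ne0$ and put
$\xi_i:=\lambda_k^{-1}\nabla e_k(X_i)\cdot\nabla_{X_i}F$. These variables
are exchangeable, their sum is $\cA_k^XF$, and
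$\E\xi_1^2\le2^dI/\lambda_k$. By \eqref{eq:parts} and the symmetry of $F$
in its first $m$ arguments,
\begin{align*}
    \langle h_m,e_k\rangle
    =\E[\xi_m\mid\cF_m]
    =\E\Bigl[\frac1m\sum_{i=1}^m\xi_i\Bigm|\cF_m\Bigr].
\end{align*}
Moreover,
\begin{align*}
    \E\Bigl(\frac1m\sum_{i=1}^m\xi_i\Bigr)^2
    =\Bigl(1-\frac1m\Bigr)\E[\xi_1\xi_2]+\frac1m\E\xi_1^2.
\end{align*}
Since $\E\xi_1^2\ge\E[\xi_1\xi_2]$, the case $m=n$ shows that
$\E[\xi_1\xi_2]\le n^{-2}\E(\cA_k^XF)^2$. By Jensen's inequality, for every
$m$,
\begin{align}\label{eq:low}
    \E\langle h_m,e_k\rangle^2
    \le\frac1{n^2}\E(\cA_k^XF)^2+\frac{2^dI}{m\lambda_k}.
\end{align}

Insert \eqref{eq:high} and \eqref{eq:low} into \eqref{eq:martingale}. This
gives
\begin{align*}
    \Var(F)\le\frac1n\sum_{k\in\cK}\E(\cA_k^XF)^2
    +I\sum_{m=1}^n\Bigl(m^{-2/d}
      +\frac{2^d}m\sum_{0<|k|\le m^{1/d}}\frac1{\lambda_k}\Bigr).
\end{align*}
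The expression in parentheses is at most $Cm^{-2/d}$ when $d\ge3$, and at
most $C\log(2m)/m$ when $d=2$. In both cases its sum over $m$ is at most
$Cnb_n$, which proves \eqref{eq:one-sample}.
\end{proof}

\section{Dirichlet energy bounds}\label{sec:energy}

\subsection{Edge lengths and local density}

Set $r_n:=\ell$ for $d\ge3$ and $r_n:=\ell\sqrt{\log n}$ for $d=2$, and
write $S_p:=\sum_{k\in\cK}\lambda_k^{-p}$. In every dimension,
\begin{align}\label{eq:scales}
    S_1\le Cnr_n^2,
    \qquad
    nr_n^4\le\kappa_n=nr_n^4(r_n/\ell)^d=b_nnr_n^2.
\end{align}

Let $L_i$ be the length of the longer of the two edges of $\cT$ at $X_i$.
Let $\varrho(z)$ be the distance from $z$ to the nearest red point. Define
$\Theta_i$ as the least number $\theta\ge1$ such that, for all $t\ge1$,
\begin{align}\label{eq:theta}
    \#\{j:|X_j-X_i|\le t\ell\}\le\theta t^d,
    \qquad
    \max_{z\in Q,\ |z-X_i|\le t\ell}\varrho(z)\le\theta\ell\sqrt t.
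\end{align}
The following estimates are proved in Appendix~\ref{app:edges}.

\begin{proposition}\label{prop:edges}
For every $q\ge1$ and every $i$, we have $\E\Theta_i^q\le C$ and
$\E L_i^q\le Cr_n^q$.
\end{proposition}

\subsection{Derivatives along the flows}

The function $T_n$ is a minimum of finitely many polynomials, so it is
Lipschitz. Wherever the optimal tour is unique,
\begin{align}\label{eq:gradient}
    \nabla_{X_i}T_n=2\sum_{j:\,(X_i,Y_j)\in\cT}(X_i-Y_j).
\end{align}

\begin{lemma}[Derivative of the tour cost]\label{lem:tour-flow}
For $k\in\cK$, write $\cA_k^XT_n=4\sqrt n\,a_k/\lambda_k+R_k$. Then
\begin{align*}
    \frac1n\sum_{k\in\cK}\E R_k^2\le C\kappa_n.
\end{align*}
\end{lemma}

\begin{proof}
For an edge with red endpoint $x$ and blue endpoint $y$, Taylor's formula
reads
\begin{align*}
    \nabla e_k(x)\cdot(x-y)
    =e_k(x)-e_k(y)
    +\int_0^1(1-t)\,(y-x)^{\mathsf T}\nabla^2e_k(x+t(y-x))\,(y-x)\dd t.
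\end{align*}
Every point has degree two, so the terms $e_k(x)-e_k(y)$ sum to
$2\sqrt n\,a_k$. By \eqref{eq:gradient},
\begin{align*}
    R_k=2\sum_{a,b=1}^d\int_Q\frac{\partial_a\partial_be_k}{\lambda_k}\dd\sigma_{ab},
    \qquad
    \sigma_{ab}:=\sum_{(x,y)\in\cT}(y-x)_a(y-x)_b
    \int_0^1(1-t)\,\delta_{x+t(y-x)}\dd t.
\end{align*}
The total variation measure of each $\sigma_{ab}$ is dominated by the
positive measure $\sigma:=\sum_a\sigma_{aa}$.

The function $\partial_a\partial_be_k/\lambda_k$ is a linear combination,
with bounded coefficients, of the exponentials $e^{\mathrm i\pi k'\cdot z}$
with $k'=(\pm k_1,\ldots,\pm k_d)$. Since $\ell|k|\le1$ on $\cK$,
\begin{align*}
    \sum_{k\in\cK}R_k^2
    \le C\sum_{a,b}\sum_{k\in\Z^d}e^{-\ell^2|k|^2}
       \Bigl|\int e^{\mathrm i\pi k\cdot z}\,\sigma_{ab}(\mathrm dz)\Bigr|^2
    \le C\iint P(z-z')\,\sigma(\mathrm dz)\,\sigma(\mathrm dz'),
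\end{align*}
where, by Poisson summation,
\begin{align*}
    P(z):=\sum_{k\in\Z^d}e^{-\ell^2|k|^2+\mathrm i\pi k\cdot z}
    =\pi^{d/2}n\sum_{j\in\Z^d}\exp\Bigl(-\frac{\pi^2|z+2j|^2}{4\ell^2}\Bigr).
\end{align*}
Partition $Q$ into congruent cubes $B$ of side between $\ell/2$ and $\ell$.
The symmetric matrix with entries $\sup_{z\in B,\,z'\in B'}P(z-z')$ has row
sums at most $Cn$. Therefore
\begin{align*}
    \frac1n\sum_{k\in\cK}R_k^2\le C\sum_B\sigma(B)^2.
\end{align*}

The last sum is at most the sum, over ordered pairs of edges meeting a
common cube, of the product of their squared lengths. Suppose that two such
edges have red endpoints $X_i$ and $X_j$, with $L_j\le L_i$. The product is
then at most $L_i^4$, and $|X_i-X_j|\le2L_i+\sqrt d\,\ell$. By
\eqref{eq:theta},
\begin{align*}
    \sum_B\sigma(B)^2\le C\sum_{i=1}^nL_i^4\,\Theta_i\,(1+L_i/\ell)^d.
\end{align*}
H\"older's inequality and Proposition~\ref{prop:edges} bound the
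expectation of the right side by $Cnr_n^4(r_n/\ell)^d=C\kappa_n$.
\end{proof}

\begin{lemma}[Derivative of the electrostatic energy]\label{lem:energy-flow}
For $k\in\cK$, write $\cA_k^XU_n=2\sqrt n\,a_k/\lambda_k+R_k'$. Then
\begin{align*}
    \frac1n\sum_{k\in\cK}\E(R_k')^2\le C\kappa_n,
    \qquad
    \E|\nabla U_n|^2\le Cnr_n^2.
\end{align*}
\end{lemma}

\begin{proof}
Let $G(x,z):=\sum_{k\in\cK}e_k(x)e_k(z)/\lambda_k$ and $g(x):=G(x,x)$, and
let $\nabla_1$ denote the gradient in the first variable. Then
\begin{align}\label{eq:green}
    \iint|\nabla_1G|^2=S_1,
    \qquad
    |g|\le CS_1,
    \qquad
    |\nabla g|^2\le CS_{1/2}^2\le CnS_1,
\end{align}
where the last step uses the Cauchy--Schwarz inequality and $|\cK|\le Cn$.
Differentiating $U_n$ gives
\begin{align}\label{eq:U-gradient}
    \nabla_{X_i}U_n
    =\frac2n\sum_{j=1}^n\{\nabla_1G(X_i,X_j)-\nabla_1G(X_i,Y_j)\}.
\end{align}
One term is $\nabla_1G(X_i,X_i)=\frac12\nabla g(X_i)$. Given $X_i$, the
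other $2n-1$ terms are independent and centered. Thus
$\E|\nabla_{X_i}U_n|^2\le CS_1/n$ by \eqref{eq:green}. The same bound holds
at blue points, and \eqref{eq:scales} gives the second assertion.

For $k\in\cK$, put
\begin{align*}
    H_k(x,z):=\nabla e_k(x)\cdot\nabla_1G(x,z)-e_k(z).
\end{align*}
The subtracted function is the integral of the first term over $x$. Hence
$H_k$ has mean zero in each variable, and $\iint H_k^2\le2^d\lambda_kS_1$.
By \eqref{eq:U-gradient},
\begin{align*}
    \frac{\lambda_k}2R_k'
    =\frac1n\sum_{i\ne j}H_k(X_i,X_j)
     -\frac1n\sum_{i,j}H_k(X_i,Y_j)
     +\frac1n\sum_iH_k(X_i,X_i).
\end{align*}
Each of the first two terms has second moment at most $2\iint H_k^2$. The
function $H_k(x,x)=\frac12\nabla e_k(x)\cdot\nabla g(x)-e_k(x)$ has mean
$\frac12\lambda_k\langle g,e_k\rangle$, and its square is at most
$C\lambda_knS_1$. Consequently,
\begin{align*}
    \E(R_k')^2\le C\Bigl(\frac{S_1}{\lambda_k}+\langle g,e_k\rangle^2\Bigr).
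\end{align*}
By Bessel's inequality and \eqref{eq:green}, the sum over $\cK$ is at most
$CS_1^2\le Cn\kappa_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $F:=T_n-2U_n$. The leading terms in Lemmas~\ref{lem:tour-flow}
and~\ref{lem:energy-flow} cancel, so $\cA_k^XF=R_k-2R_k'$. Since $F$ is
unchanged when the samples are interchanged, $\cA_k^YF$ has the same law as
$\cA_k^XF$. Hence $\cE_{\rm flow}(F)\le C\kappa_n$.

By \eqref{eq:gradient}, Proposition~\ref{prop:edges} and the same symmetry,
$\E|\nabla T_n|^2\le Cnr_n^2$. Together with Lemma~\ref{lem:energy-flow},
this gives $\cE_{\rm loc}(F)\le Cb_nnr_n^2=C\kappa_n$. Now apply
Proposition~\ref{prop:poincare}.
\end{proof}

\section{Limit laws and the variance lower bound}\label{sec:limits}

\subsection{Dimensions two, three and four}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
Write $Z_i:=(X_i,Y_i)$ and $f_k(Z_i):=e_k(X_i)-e_k(Y_i)$. The variables
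$f_k(Z_1)$, $k\ne0$, are centered and uncorrelated, with variance two.
Define
\begin{align*}
    J(z,z'):=\sum_{k\in\cK}\frac{f_k(z)f_k(z')}{\lambda_k},
    \qquad
    V_n:=\frac1n\sum_{i\ne j}J(Z_i,Z_j).
\end{align*}
Then $|J|\le CS_1$ and $\E J(Z_1,Z_2)^2=4S_2$. The difference
$U_n-V_n=n^{-1}\sum_iJ(Z_i,Z_i)$ has variance at most
$CS_1^2/n\le C\kappa_n$. By Theorem~\ref{thm:comparison} and a direct
computation,
\begin{align}\label{eq:reduction}
    \E(T_n-\E T_n-2V_n)^2\le C\kappa_n,
    \qquad
    \E V_n^2=8\Bigl(1-\frac1n\Bigr)S_2.
\end{align}

Suppose that $d\in\{2,3\}$. Then $\kappa_n\to0$ and
$\sum_{k\ne0}\lambda_k^{-2}<\infty$, so \eqref{eq:reduction} gives the
limit of the variance. For fixed $K$, the multivariate central limit
theorem and the law of large numbers show that the contribution to $V_n$ of
the frequencies $|k|\le K$ satisfies
\begin{align*}
    \sum_{0<|k|\le K}\frac1{\lambda_k}
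    \Bigl(a_k^2-\frac1n\sum_{i=1}^nf_k(Z_i)^2\Bigr)
    \Longrightarrow
    \sum_{0<|k|\le K}\frac{2(g_k^2-1)}{\lambda_k}.
\end{align*}
The remaining part of $V_n$ has second moment at most
$8\sum_{|k|>K}\lambda_k^{-2}$, uniformly in $n$. Letting $K\to\infty$
proves (i).

Suppose that $d=4$. Then $\kappa_n=1$. The unit sphere of $\R^4$ has area
$2\pi^2$, so comparison with an integral over one orthant gives
\begin{align*}
    S_2=\frac1{\pi^4}\cdot\frac{2\pi^2}{16}\log n^{1/4}+O(1)
       =\frac{\log n}{32\pi^2}+O(1).
\end{align*}
Thus $\E(2V_n)^2\sim\pi^{-2}\log n$. In view of \eqref{eq:reduction}, it
remains to show that $V_n$ is asymptotically Gaussian.

We use Hall's theorem \cite[Theorem~1]{Hal84}. It applies to symmetric
kernels $J$, depending on $n$, that have mean zero in each variable. With
$\widetilde J(z,z'):=\E[J(Z_1,z)J(Z_1,z')]$, it states that
$\sum_{i<j}J(Z_i,Z_j)$, divided by its standard deviation, converges to
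$\mathcal N(0,1)$ provided that
\begin{align*}
    \frac{\E\widetilde J(Z_1,Z_2)^2+n^{-1}\E J(Z_1,Z_2)^4}
         {(\E J(Z_1,Z_2)^2)^2}\longrightarrow0.
\end{align*}
Here $\E\widetilde J^2=16S_4\le C$. Since $S_1\le C\sqrt n$, we also have
$n^{-1}\E J^4\le Cn^{-1}S_1^2S_2\le CS_2$. The ratio is therefore
$O(1/\log n)$, which proves (ii).
\end{proof}

\subsection{Dimensions five and higher}

\begin{lemma}[Variance lower bound]\label{lem:lower}
If $d\ge3$ and $n\ge3$, then $\Var(T_n)\ge cn\ell^4$.
\end{lemma}

\begin{proof}
Fix smooth functions $\zeta,\chi:\R^d\to[0,1]$ as follows. The function
$\zeta$ has compact support in the interior of $Q$ and equals one on
$[\frac14,\frac34]^d$. The function $\chi$ is radial, supported in
$\{\frac12\le|z|\le1\}$, and not identically zero. For a constant
$\delta\in(0,\frac18)$ to be chosen, put
\begin{align*}
    w_{ij}:=\zeta(X_i)\zeta(X_j)\,\chi\Bigl(\frac{X_i-X_j}{\delta\ell}\Bigr),
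    \qquad
    D:=\sum_{i\ne j}\operatorname{div}_{X_i}\{w_{ij}(X_i-X_j)\}.
\end{align*}
Until $\delta$ is chosen, constants do not depend on it. We have
\begin{align}\label{eq:close-pairs}
    cn\delta^d\le\E\sum_{i<j}w_{ij}\le Cn\delta^d.
\end{align}
Each summand of $D$ has mean zero, is bounded by $C$, and vanishes unless
$|X_i-X_j|\le\ell$. Summands with disjoint index pairs are independent, so
\begin{align}\label{eq:D-variance}
    \E D^2\le C(n^2\ell^d+n^3\ell^{2d})\le Cn.
\end{align}

Let $N_i\in\R^d$ be the sum of the two neighbors of $X_i$ in $\cT$, and set
$\Delta_{ij}:=(X_i-X_j)\cdot(N_i-N_j)$. Exchanging the places of $X_i$ and
$X_j$ in the tour changes its cost by $2\Delta_{ij}$, so
$\Delta_{ij}\ge0$. Since $\nabla_{X_i}T_n=4X_i-2N_i$, integration by parts
gives
\begin{align*}
    \Cov(T_n,D)=\E\sum_{i<j}w_{ij}\{2\Delta_{ij}-4|X_i-X_j|^2\}.
\end{align*}
Call a pair \emph{bad} if $w_{ij}>0$ and $\Delta_{ij}\le4\delta^2\ell^2$.
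Then
\begin{align}\label{eq:covariance}
    \Cov(T_n,D)\ge4\delta^2\ell^2
    \Bigl(\E\sum_{i<j}w_{ij}-2\,\E\sum_{i<j\text{ bad}}w_{ij}\Bigr).
\end{align}

Let $A:=\delta^{-1/(8d)}$, and consider a bad pair with
$L_i,L_j\le A\ell$. As $n\ge3$, the two points have at most one common
neighbor. Thus $N_i-N_j$ is a signed sum of two or four distinct blue
points, all within $2A\ell$ of $X_i$. Its component in the direction of
$X_i-X_j$ has absolute value at most $8\delta\ell$.

Given the red points, the expected number of blue tuples with these
properties is at most $C\delta A^{4d}$. Indeed, each member must lie in a
ball of volume $CA^d/n$. Once the other members are fixed, the last one
must also lie in a slab of width $16\delta\ell$. By \eqref{eq:close-pairs},
these pairs contribute at most $Cn\delta^{d+1/2}$ to the expected bad
weight.

The remaining bad pairs contribute at most
\begin{align*}
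    \sum_{i=1}^n\E\bigl[\Theta_i\mathbf 1\{L_i>A\ell\}\bigr]
    \le CnA^{-8d(d+1)}=Cn\delta^{d+1},
\end{align*}
by \eqref{eq:theta}, Markov's inequality and Proposition~\ref{prop:edges}.
Now fix $\delta$ small enough, depending only on $d$. Then
\eqref{eq:close-pairs} and \eqref{eq:covariance} give
$\Cov(T_n,D)\ge cn\ell^2$. The lemma follows from \eqref{eq:D-variance} and
the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
The derivation of \eqref{eq:reduction} is valid in every dimension. For
$d\ge5$ we have $S_2\le Cn^{1-4/d}$, which gives the upper bound. The lower
bound is Lemma~\ref{lem:lower}.
\end{proof}

\appendix
\section{Edge estimates}\label{app:edges}

This appendix proves Proposition~\ref{prop:edges}. A tour is a union of two
perfect matchings. We first show that each of them is an optimal assignment
up to a small penalty for every edge that is changed.

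List the points as $x_1,y_1,x_2,y_2,\ldots,x_n,y_n$ along $\cT$, in either
direction, with $x_i$ red and indices taken modulo $n$. Relabel $L_i$ and
$\Theta_i$ accordingly, and put
\begin{align*}
    s_i:=|x_i-x_{i+1}|,
    \qquad
    h_i:=\max_{z\in[x_i,x_{i+1}]}\varrho(z),
    \qquad
    \Lambda_i:=\max\{L_j:|x_j-x_i|\le5s_i\}.
\end{align*}
Since $s_i\le L_i+L_{i+1}$, we have
\begin{align}\label{eq:h-s}
    h_i\le s_i/2\le\Lambda_i.
\end{align}

\begin{lemma}[Patching]\label{lem:patching}
For every permutation $\tau$ of $\{1,\ldots,n\}$,
\begin{align*}
    \sum_i|x_i-y_i|^2
    \le\sum_i|x_i-y_{\tau(i)}|^2+160\sum_{i:\,\tau(i)\ne i}h_i\Lambda_i.
\end{align*}
\end{lemma}

\begin{proof}
Let $\hat\tau(i):=\tau(i)+1$. Suppose that $\sigma$ is a permutation for
which $\sigma\circ\hat\tau$ is an $n$-cycle. Then the edges
$(x_i,y_{\tau(i)})$ and $(x_{\sigma(j)},y_{j-1})$ form a tour. With
$D_j:=|x_{\sigma(j)}-x_j|$, optimality of $\cT$ gives
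\begin{align}\label{eq:patch-cost}
    \sum_i|x_i-y_i|^2
    \le\sum_i|x_i-y_{\tau(i)}|^2+\sum_jD_j(D_j+2L_j).
\end{align}
We construct such a $\sigma$ with small displacements $D_j$.

\medskip
\noindent\emph{Connecting the cycles.}
If $\tau(i)=i$, then $i$ and $i+1$ belong to the same cycle of $\hat\tau$.
Hence the links $\{i,i+1\}$ with $\tau(i)\ne i$ connect all cycles of
$\hat\tau$. Choose among them a spanning tree on the set of cycles, with
links indexed by $i\in I$.

The closed balls of radius $h_i$ around the red points cover the segment
$[x_i,x_{i+1}]$. There is therefore a chain of red points from $x_i$ to
$x_{i+1}$, all within $h_i$ of the segment, with steps of length at most
$2h_i$. Deleting the link $\{i,i+1\}$ splits the tree into two parts, and
some step $f_i$ of the chain joins these parts. Replace the link by $f_i$.
Doing this for each $i\in I$ in turn yields a spanning tree
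$\{f_i:i\in I\}$ on the cycles of $\hat\tau$.

\medskip
\noindent\emph{Merging the cycles.}
As a graph on $\{1,\ldots,n\}$, the links $f_i$ form a forest. Root each
component. For every vertex with children, form the star consisting of this
vertex and its children, and choose a cyclic permutation of the star. Stars
whose centers have even depth are disjoint, and so are those whose centers
have odd depth. Let $\sigma$ apply the cyclic permutations of the first
family, followed by those of the second.

Composing a permutation with a cyclic permutation of points from distinct
cycles merges those cycles. If the stars are applied one at a time, the
vertices of the next star always lie in distinct cycles, because the $f_i$
form a tree on the cycles of $\hat\tau$. Thus $\sigma\circ\hat\tau$ is an
$n$-cycle.

Each index $j$ travels to $\sigma(j)$ along a walk of at most four links,
and each link is traversed twice in total. Charge every $j$ with
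$\sigma(j)\ne j$ to a longest link $f_i$ on its walk. Then $D_j\le8h_i$ and
$|x_j-x_i|\le s_i+7h_i\le5s_i$. By \eqref{eq:h-s},
\begin{align*}
    D_j(D_j+2L_j)\le8h_i(8h_i+2\Lambda_i)\le80h_i\Lambda_i.
\end{align*}
No link is charged more than twice, so \eqref{eq:patch-cost} proves the
lemma.
\end{proof}

For distinct points $x=(x_1,\ldots,x_n)$ in $Q$, define
\begin{align*}
    \mathcal W_q(x):=\inf\sum_{i=1}^n\int_{A_i}|z-x_i|^q\dd z,
\end{align*}
where the infimum runs over partitions of $Q$ into Borel sets $A_i$ of
volume $1/n$. This is the $q$th power of the $q$-Wasserstein distance
between the empirical and uniform measures. We use the classical matching
bound
\begin{align}\label{eq:AKT}
    \E\,\mathcal W_q(X)\le Cr_n^q,\qquad q\ge1;
\end{align}
see \cite{AKT84,TY93} for $d=2$ and \cite{GT21} for $d\ge3$. The next lemma
is deterministic, and is proved in Appendix~\ref{app:matching}.

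\begin{lemma}\label{lem:almost-optimal}
Let $q>2$. Let $x_1,\ldots,x_n,y_1,\ldots,y_n$ be distinct points of $Q$,
and let $\beta_1,\ldots,\beta_n\ge0$. Suppose that for every permutation
$\tau$,
\begin{align}\label{eq:almost-optimal}
    \sum_i|x_i-y_i|^2
    \le\sum_i|x_i-y_{\tau(i)}|^2+\sum_{i:\,\tau(i)\ne i}\beta_i^2.
\end{align}
Then
\begin{align*}
    \sum_i|x_i-y_i|^q
    \le C\Bigl(n\mathcal W_q(x)+n\mathcal W_q(y)+\sum_i\beta_i^q\Bigr).
\end{align*}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:edges}]
We begin with $\Theta_i$, using the original labels and conditioning on
$X_i$. Up to a constant factor in $\theta$, it is enough to check
\eqref{eq:theta} for $t\in\{1,2,4,\ldots\}$. Let $\theta$ exceed a large
constant. By the Chernoff bound, the first condition fails at a given $t$
with probability at most $e^{-c\theta t^d}$.

For the second condition, cover $\{z\in Q:|z-X_i|\le t\ell\}$ by $Ct^d$
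balls of radius $\ell$ centered in $Q$. If the condition fails, then
$\theta\ell\sqrt t\le\sqrt d$, and one of the centers has no red point
within distance $\theta\ell\sqrt t/2$. This has probability at most
$Ct^d\exp(-c\theta^dt^{d/2})$. Summing over $t$ gives
$\mathbb P(\Theta_i>\theta)\le Ce^{-c\theta}$, so all moments of $\Theta_i$
are bounded.

For $L_i$, we may assume that $q\ge8d$. Return to the labeling along the
tour, and set $t_j:=1+12L_j/\ell$. For each $i$, choose an index $j=j(i)$
attaining the maximum that defines $\Lambda_i$. By \eqref{eq:h-s}, the
segment $[x_i,x_{i+1}]$ lies within $6s_i\le12L_j$ of $x_j$. Thus
\eqref{eq:theta} shows that $h_i\le\Theta_j\ell\sqrt{t_j}$, and that a
given $j$ is chosen at most $\Theta_jt_j^d$ times. Since $d+3q/4\le7q/8$,
Young's inequality gives, for every $\varepsilon>0$,
\begin{align*}
    \sum_i(h_i\Lambda_i)^{q/2}
    \le\ell^q\sum_j\Theta_j^{1+q/2}\,t_j^{\,d+3q/4}
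    \le\varepsilon\sum_jL_j^q+C_\varepsilon\ell^q\sum_j\Theta_j^{8+4q}.
\end{align*}
By Lemma~\ref{lem:patching}, we may apply Lemma~\ref{lem:almost-optimal}
with $\beta_i^2=160h_i\Lambda_i$. The two directions of the tour give its
two matchings. Adding the resulting bounds,
\begin{align*}
    \sum_jL_j^q\le\sum_{(x,y)\in\cT}|x-y|^q
    \le C\Bigl(n\mathcal W_q(X)+n\mathcal W_q(Y)
      +\varepsilon\sum_jL_j^q
      +C_\varepsilon\ell^q\sum_j\Theta_j^{8+4q}\Bigr).
\end{align*}
Choose $\varepsilon=1/(2C)$ and absorb the third term into the left side.
Taking expectations and using \eqref{eq:AKT}, we obtain
$\E\sum_jL_j^q\le Cnr_n^q$. In the original labeling the $L_i$ are
identically distributed, which completes the proof.
\end{proof}

\section{Almost optimal matchings}\label{app:matching}

We prove Lemma~\ref{lem:almost-optimal} by converting the matching into a
measure-preserving map whose displacement is close to a gradient. The first
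lemma bounds the oscillation of such a displacement.

Let $\Psi:\R^d\to\R^d$ be a Borel map that preserves Lebesgue measure, and
assume that $u(x):=\Psi(x)-x$ is bounded. Let $\varphi\in C^1(\R^d)$ have a
$2$-Lipschitz gradient. Define
\begin{align*}
    \alpha(x)&:=\bigl|u(x)-\nabla\varphi\bigl(x+\tfrac12u(x)\bigr)\bigr|,\\
    \osc(x_0,r)&:=\inf_{b\in\R^d}
    \Bigl(\frac1{|B_r|}\int_{B(x_0,r)}|u-b|^2\Bigr)^{1/2},
\end{align*}
where $B(x_0,r)$ is the closed ball and $B_r:=B(0,r)$.

\begin{lemma}\label{lem:oscillation}
Suppose that $x_0\in\R^d$ and $\delta>0$ satisfy
\begin{align}\label{eq:data}
    \alpha(x_0)\le\delta,
    \qquad
    \int_{B(x_0,r)\,\cup\,\Psi^{-1}(B(\Psi(x_0),r))}\alpha^2\le\delta^2r^d
    \quad\text{for all }r>0.
\end{align}
Then $\osc(x_0,r)\le C\delta$ for all $r>0$.
\end{lemma}

\begin{proof}
We show that there is a constant $c_0\in(0,1)$ with the following property.
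If
\begin{align}\label{eq:small}
    \delta\le c_0\varepsilon,
    \qquad
    \varepsilon\le c_0R,
    \qquad
    \osc(x_0,r)\le\varepsilon\quad\text{for all }r\ge R,
\end{align}
then
\begin{align}\label{eq:decay}
    \osc(x_0,r)\le\varepsilon/2\quad\text{for }R/2\le r\le R.
\end{align}

\medskip
\noindent\emph{A pointwise bound.}
Assume \eqref{eq:small}. By translation and scaling, take $x_0=0$ and
$R=1$. For $b\in\R^d$, replacing $\Psi$ by $\Psi-b$ and $\varphi(z)$ by
$\varphi(z+b/2)-b\cdot z$ leaves $\alpha$, $\osc$ and \eqref{eq:data}
unchanged. We may thus assume that $u$ and $\varphi$ have mean zero on
$B_1$.

The means of $u$ on consecutive dyadic balls differ by at most
$C\varepsilon$. Also $|\nabla\varphi|\le2|u|+\alpha$ pointwise. Hence
\begin{align}\label{eq:growth}
    \frac1{|B_r|}\int_{B_r}\bigl(|u|^2+|\nabla\varphi|^2\bigr)
    \le C\varepsilon^2(1+\log r)^2,\qquad r\ge1.
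\end{align}
Suppose that $|\nabla\varphi(z)|\ge\eta r$, where $r=1+|z|$ and
$0<\eta\le1$. Then $|\nabla\varphi|\ge\eta r/2$ on
$B(z,\eta r/4)\subset B_{2r}$, and \eqref{eq:growth} forces
$\eta^{d+2}\le C\varepsilon^2$. Therefore, for a suitable constant $C_1$,
\begin{align}\label{eq:sup-gradient}
    |\nabla\varphi(z)|\le\eta(1+|z|)\quad\text{for all }z,
    \qquad
    \eta:=C_1\varepsilon^{2/(d+2)},
\end{align}
provided that $c_0$ is so small that
$\delta\le\varepsilon\le\eta\le\frac14$.

Put $m(x):=\min\{|x|,|\Psi(x)|\}$. The midpoint $x+u(x)/2$ has norm at most
$m(x)+|u(x)|/2$, so \eqref{eq:sup-gradient} implies
\begin{align}\label{eq:pointwise}
    |u(x)|\le2\alpha(x)+2\eta(1+m(x)).
\end{align}
In particular $|\Psi(0)|\le1$, and \eqref{eq:data} gives
\begin{align}\label{eq:data-normalized}
    \int_{\{m\le r\}}\alpha^2\le\delta^2(r+1)^d.
\end{align}

\medskip
\noindent\emph{Passage to a limit.}
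Suppose that no $c_0$ has the stated property. Then there is a sequence of
normalized counterexamples with $\varepsilon\to0$ and
$\delta/\varepsilon\to0$. Put $v:=u/\varepsilon$. The failure of
\eqref{eq:decay} keeps $\int_{B_1}|v|^2$ bounded away from zero. By
\eqref{eq:growth} and Rellich's theorem, along a subsequence,
\begin{align*}
    v\rightharpoonup\bar v\ \text{ weakly in }L^2_{\rm loc},
    \qquad
    \varphi/\varepsilon\to h\ \text{ in }L^2_{\rm loc},
    \qquad
    |v|^2\dd x\to\nu\ \text{ vaguely}.
\end{align*}
Here $h\in H^1_{\rm loc}$, and $\nu\ge|\bar v|^2\dd x$ by lower
semicontinuity.

Fix $b\in\R^d$ and a nonnegative $\zeta\in C_c^\infty(\R^d)$, supported in
$B_{r-1}$. In this step and the next, constants may depend on $b$, $\zeta$
and $r$. Define
\begin{align*}
    N:=\{x:m(x)\le r,\ |u(x)|>4\eta(1+r)\}.
\end{align*}
On $N$ we have $|v|\ge1$, and $|u|\le4\alpha$ by \eqref{eq:pointwise}.
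Hence \eqref{eq:data-normalized} gives
\begin{align}\label{eq:negligible}
    \int_N(1+|v|^2)\longrightarrow0.
\end{align}
On $\{m\le r\}\setminus N$, the displacement $u$ tends to zero uniformly.
This set is therefore eventually contained in $B_{r+1}$.

Write $x^+:=x+\varepsilon b/2$ and $y^-:=\Psi(x)-\varepsilon b/2$, and set
\begin{align*}
    D(x):=\frac{\zeta(y^-)-\zeta(x^+)}\varepsilon.
\end{align*}
Then $|D|\le C|v-b|$, and eventually $D$ vanishes outside $\{m\le r\}$. By
\eqref{eq:negligible}, $\int_N|D|\to0$. Off $N$, Taylor's formula gives
$|D-\nabla\zeta\cdot(v-b)|\le C\eta|v-b|\mathbf 1_{B_{r+1}}$. Thus
\begin{align}\label{eq:D-limit}
    D\mathbf 1_{N^c}\rightharpoonup\nabla\zeta\cdot(\bar v-b)
    \quad\text{weakly in }L^2,
\end{align}
and these functions are supported in $B_{r+1}$. Both $x\mapsto x^+$ and
$x\mapsto y^-$ preserve Lebesgue measure, so $\int D=0$. It follows that
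$\int\nabla\zeta\cdot\bar v=0$. As $\zeta$ is arbitrary,
$\operatorname{div}\bar v=0$.

\medskip
\noindent\emph{Identification of the limit.}
The segment from $x^+$ to $y^-$ has midpoint $x+u/2$ and increment
$w:=u-\varepsilon b$. Since $\nabla\varphi$ is $2$-Lipschitz,
\begin{align*}
    \varphi(y^-)-\varphi(x^+)
    \ge\nabla\varphi\bigl(x+\tfrac12u\bigr)\cdot w-\frac{|w|^2}2
    \ge\frac{|u|^2-\varepsilon^2|b|^2}2-\alpha|w|.
\end{align*}
Multiply by $\zeta(y^-)/\varepsilon^2$ and integrate in $x$. Using
$\int\zeta(y^-)\varphi(y^-)=\int\zeta(x^+)\varphi(x^+)$, we get
\begin{align}\label{eq:energy}
    -\int\frac{\varphi(x^+)}\varepsilon\,D
    \ge\int\zeta(y^-)
    \Bigl(\frac{|v|^2-|b|^2}2-\frac\alpha\varepsilon|v-b|\Bigr).
\end{align}

On $N$ we have $|x|\le r+|u|$, so \eqref{eq:sup-gradient} gives
$|\varphi(x^+)|\le C\eta(1+|u|)^2$. There, both $\eta$ and $\varepsilon|D|$
are at most $C\min\{1,|u|\}$. The integrand on the left of
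\eqref{eq:energy} is thus bounded by $C|v|^2$ on $N$. By
\eqref{eq:negligible} and \eqref{eq:D-limit}, the left side converges to
\begin{align*}
    -\int h\,\nabla\zeta\cdot(\bar v-b)=\int\zeta\,\nabla h\cdot(\bar v-b).
\end{align*}
On the right side, the term containing $\alpha$ tends to zero by
\eqref{eq:data-normalized} and the Cauchy--Schwarz inequality. In the other
term we may replace $\zeta(y^-)$ by $\zeta(x)$, because of
\eqref{eq:negligible} and the uniform smallness of $u$ on
$\{m\le r\}\setminus N$. We conclude that, for every $b\in\R^d$,
\begin{align*}
    \nu\le\{2\nabla h\cdot(\bar v-b)+|b|^2\}\dd x.
\end{align*}

In particular $\nu$ has a density. Taking the pointwise infimum over
rational $b$ yields
\begin{align*}
    |\bar v|^2\le\frac{\mathrm d\nu}{\mathrm dx}
    \le|\bar v|^2-|\bar v-\nabla h|^2
    \quad\text{almost everywhere}.
\end{align*}
Hence $\bar v=\nabla h$ and $\nu=|\bar v|^2\dd x$. Since $\bar v$ is
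divergence free, its components are harmonic. They grow at most
logarithmically by \eqref{eq:growth}, and they have mean zero on $B_1$.
Liouville's theorem gives $\bar v=0$, and so $\nu=0$. This contradicts the
lower bound on $\int_{B_1}|v|^2$, and proves the existence of $c_0$.

\medskip
\noindent\emph{Iteration.}
Let $\omega(R):=\sup_{r\ge R}\osc(x_0,r)$ and $R_*:=\delta/c_0^2$. Suppose
that $R\ge R_*$ and $\omega(R)\le c_0R$. Then \eqref{eq:small} holds with
$\varepsilon=\max\{\omega(R),\delta/c_0\}$ at every scale $R'\ge R$. Hence
$\omega(R)\le\omega(R/2)\le\varepsilon/2$. This forces
$\varepsilon=\delta/c_0$, and therefore
\begin{align*}
    \omega(R/2)\le\delta/c_0=c_0R_*.
\end{align*}
Since $u$ is bounded, we can start from $R=2^jR_*$ with $j$ large and
descend to $\omega(R_*)\le\delta/c_0$.

Finally, apply \eqref{eq:pointwise} at the scale $R_*$. It provides a
vector $b$ with $|u-b|\le2\alpha+R_*$ on $B(x_0,R_*)$. By \eqref{eq:data},
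$\osc(x_0,r)\le C\delta$ for $r\le R_*$ as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:almost-optimal}]
By \eqref{eq:almost-optimal}, the identity is an optimal assignment for the
costs $|x_i-y_j|^2-\beta_i^2\mathbf 1\{i=j\}$. Linear programming duality
provides real numbers $F_i,G_j$ such that
\begin{align}\label{eq:dual}
    F_i+G_j\le|x_i-y_j|^2\quad\text{for all }i,j,
    \qquad
    F_i+G_i=|x_i-y_i|^2-\beta_i^2.
\end{align}

\medskip
\noindent\emph{The potential.}
Let $\Gamma$ be the group generated by the reflections in the faces of $Q$.
For $x,y\in Q$ and $\gamma,\gamma'\in\Gamma$, one checks coordinate by
coordinate that $|\gamma x-\gamma'y|\ge|x-y|$. Define a finite convex
function on $\R^d$ by
\begin{align*}
    \psi(z):=\sup_{j,\gamma}
    \Bigl\{z\cdot\gamma y_j-\frac{|\gamma y_j|^2-G_j}2\Bigr\}.
\end{align*}
Fix $i$ and $\gamma$, and write $x=\gamma x_i$ and $y=\gamma y_i$. The
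inequality in \eqref{eq:dual} gives $\psi(x)\le(|x|^2-F_i)/2$. The equality
in \eqref{eq:dual} then gives
\begin{align}\label{eq:subgradient}
    \psi(z)\ge\psi(x)+y\cdot(z-x)-\beta_i^2/2\quad\text{for all }z.
\end{align}

We now argue as in the Br{\o}ndsted--Rockafellar lemma \cite{BR65}. Let
$p(z)$ be the minimizer of $\psi+\frac12|\cdot-z|^2$. By Moreau's theorem
\cite{Mor65}, $p$ is the gradient of a $C^1$ function, $z-p(z)$ is a
subgradient of $\psi$ at $p(z)$, and $z\mapsto z-2p(z)$ is $1$-Lipschitz.
With $x':=p(x+y)$, we thus have
\begin{align*}
    \psi(x)\ge\psi(x')+(x+y-x')\cdot(x-x').
\end{align*}
Adding \eqref{eq:subgradient} at $z=x'$ shows that
$|x-x'|^2\le\beta_i^2/2$. Choose $\varphi$ with
$\nabla\varphi(z)=2z-2p(2z)$. This gradient is $2$-Lipschitz, and
\begin{align}\label{eq:near-gradient}
    \Bigl|y-x-\nabla\varphi\Bigl(\frac{x+y}2\Bigr)\Bigr|
    =2|x-x'|\le2\beta_i.
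\end{align}

\medskip
\noindent\emph{The map.}
Take any two partitions $(A_i)$ and $(A_i')$ of $Q$ into Borel sets of
volume $1/n$. Up to null sets, there is a measure-preserving bijection
$\Psi$ of $Q$ that maps each $A_i$ onto $A_i'$. Extend it to $\R^d$ by
$\Psi(\gamma z):=\gamma\Psi(z)$. For $z\in A_i$ and $\gamma\in\Gamma$, set
\begin{align*}
    \bar\alpha(\gamma z):=2\bigl(\beta_i+|z-x_i|+|\Psi(z)-y_i|\bigr).
\end{align*}
By \eqref{eq:near-gradient} and the Lipschitz bound,
$\alpha\le\bar\alpha$ almost everywhere.

Let $M$ be the centered Hardy--Littlewood maximal operator. For almost
every $x_0$, condition \eqref{eq:data} holds with
\begin{align*}
    \delta(x_0)^2
    =C\bigl\{M(\bar\alpha^2)(x_0)
      +M(\bar\alpha^2\circ\Psi^{-1})(\Psi(x_0))\bigr\}.
\end{align*}
The functions $\bar\alpha$ and $\bar\alpha\circ\Psi^{-1}$ are
$2\Z^d$-periodic, and $\Psi$ preserves the period cube $Q_0:=[-1,1]^d$.
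Since $q>2$, the maximal inequality in $L^{q/2}$ and
Lemma~\ref{lem:oscillation} give
\begin{align*}
    \|u^\#\|_{L^q(Q_0)}\le C\|\bar\alpha\|_{L^q(Q)},
    \qquad
    u^\#(x_0):=\sup_{r>0}\osc(x_0,r).
\end{align*}

The Fefferman--Stein inequality on a cube \cite{FS72,Iwa83} states that
$\|u\|_{L^q(Q_0)}\le C\|u^\#\|_{L^q(Q_0)}$ whenever $u$ has mean zero on
$Q_0$. This applies here, because $-\mathrm{id}\in\Gamma$ makes $u$ an odd
function. For $z\in A_i$ we have $|x_i-y_i|\le|u(z)|+\bar\alpha(z)$.
Therefore
\begin{align*}
    \frac1n\sum_i|x_i-y_i|^q
    \le C\int_Q\bar\alpha^q
    \le C\sum_i\Bigl(\frac{\beta_i^q}n
       +\int_{A_i}|z-x_i|^q\dd z+\int_{A_i'}|z-y_i|^q\dd z\Bigr).
\end{align*}
Taking the infimum over the two partitions completes the proof.
\end{proof}

\begin{thebibliography}{CCDM18}

\bibitem[AKT84]{AKT84}
M.~Ajtai, J.~Koml\'os, and G.~Tusn\'ady.
On optimal matchings.
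\emph{Combinatorica} 4 (1984), 259--264.

\bibitem[AST19]{AST19}
L.~Ambrosio, F.~Stra, and D.~Trevisan.
A PDE approach to a 2-dimensional matching problem.
\emph{Probab. Theory Related Fields} 173 (2019), 433--477.

\bibitem[BB13]{BB13}
F.~Barthe and C.~Bordenave.
Combinatorial optimization over two random point sets.
In \emph{S\'eminaire de Probabilit\'es XLV}, Springer, 2013, 483--535.

\bibitem[BHH59]{BHH59}
J.~Beardwood, J.~H. Halton, and J.~M. Hammersley.
The shortest path through many points.
\emph{Proc. Cambridge Philos. Soc.} 55 (1959), 299--327.

\bibitem[BR65]{BR65}
A.~Br{\o}ndsted and R.~T. Rockafellar.
On the subdifferentiability of convex functions.
\emph{Proc. Amer. Math. Soc.} 16 (1965), 605--611.

\bibitem[CCDM18]{CCDM18}
R.~Capelli, S.~Caracciolo, A.~Di~Gioacchino, and E.~M. Malatesta.
Exact value for the average optimal cost of the bipartite traveling
salesman and two-factor problems in two dimensions.
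\emph{Phys. Rev. E} 98 (2018). arXiv:1807.03559.

\bibitem[CDGM18]{CDGM18}
S.~Caracciolo, A.~Di~Gioacchino, M.~Gherardi, and E.~M. Malatesta.
Solution for a bipartite Euclidean traveling-salesman problem in one
dimension.
\emph{Phys. Rev. E} 97 (2018). arXiv:1802.01545.

\bibitem[CLPS14]{CLPS14}
S.~Caracciolo, C.~Lucibello, G.~Parisi, and G.~Sicuro.
Scaling hypothesis for the Euclidean bipartite matching problem.
\emph{Phys. Rev. E} 90 (2014), 012118.

\bibitem[DMT26]{DMT26}
M.~D'Achille, F.~Mattesini, and D.~Trevisan.
Concentration for random Euclidean combinatorial optimization.
arXiv:2602.21851, 2026.

\bibitem[Fen26a]{Fen26a}
S.~Feng.
Fluctuations of the quadratic matching cost on the flat torus: dimensions
five and higher.
arXiv:2610.14304, 2026.

\bibitem[Fen26b]{Fen26b}
S.~Feng.
Variance bounds for minimum perfect matching problem by random walk on
multinomial distribution.
arXiv:2610.14337, 2026.

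\bibitem[FM26]{FM26}
S.~Feng and G.~Mordant.
Fluctuations of the quadratic matching cost on the flat torus: dimensions
two, three and four.
arXiv:2609.26597, 2026.

\bibitem[FS72]{FS72}
C.~Fefferman and E.~M. Stein.
$H^p$ spaces of several variables.
\emph{Acta Math.} 129 (1972), 137--193.

\bibitem[GG64]{GG64}
P.~C. Gilmore and R.~E. Gomory.
Sequencing a one state-variable machine: a solvable case of the traveling
salesman problem.
\emph{Oper. Res.} 12 (1964), 655--679.

\bibitem[GHO21]{GHO21}
M.~Goldman, M.~Huesmann, and F.~Otto.
Quantitative linearization results for the Monge--Amp\`ere equation.
\emph{Comm. Pure Appl. Math.} 74 (2021). arXiv:1905.09678.

\bibitem[GKT26]{GKT26}
M.~Goldman, L.~Koch, and D.~Trevisan.
Large-scale regularity theory for optimal $p$-transport maps and
application to concentration in the matching problem.
arXiv:2611.25660, 2026.

\bibitem[GO20]{GO20}
M.~Goldman and F.~Otto.
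A variational proof of partial regularity for optimal transportation maps.
\emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020), 1209--1233.

\bibitem[GT21]{GT21}
M.~Goldman and D.~Trevisan.
Convergence of asymptotic costs for random Euclidean matching problems.
\emph{Probab. Math. Phys.} 2 (2021).

\bibitem[GT24]{GT24}
M.~Goldman and D.~Trevisan.
Optimal transport methods for combinatorial optimization over two random
point sets.
\emph{Probab. Theory Related Fields} 188 (2024).

\bibitem[Hal84]{Hal84}
P.~Hall.
Central limit theorem for integrated square error of multivariate
nonparametric density estimators.
\emph{J. Multivariate Anal.} 14 (1984), 1--16.

\bibitem[Iwa83]{Iwa83}
T.~Iwaniec.
Projections onto gradient fields and $L^p$-estimates for degenerated
elliptic operators.
\emph{Studia Math.} 75 (1983), 293--312.

\bibitem[Mor65]{Mor65}
J.-J. Moreau.
Proximit\'e et dualit\'e dans un espace hilbertien.
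\emph{Bull. Soc. Math. France} 93 (1965), 273--299.

\bibitem[Ste97]{Ste97}
J.~M. Steele.
\emph{Probability Theory and Combinatorial Optimization}.
SIAM, 1997.

\bibitem[TY93]{TY93}
M.~Talagrand and J.~E. Yukich.
The integrability of the square exponential transportation cost.
\emph{Ann. Appl. Probab.} 3 (1993), 1100--1111.

\end{thebibliography}

\end{document}
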